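\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title[Best constants in the stability of global compactness]{Best Constants in the Stability of Global Compactness on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be close to a sum of $m\ge2$ weakly interacting Jerison--Lee bubbles on $\mathbb H^n$, and let $\Gamma=\|\Delta_{\mathbb H^n}u+|u|^{2/n}u\|_{\mathscr D^{-1}}$. Chen, Fan and Liao bounded the distance from $u$ to the sums of $m$ bubbles by
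\[
C\,\Gamma\quad(n=1),\qquad C\,\Gamma|\log\Gamma|^{\frac12}\quad(n=2),\qquad C\,\Gamma^{\frac{n+2}{2n}}\quad(n\ge3).
\]
We determine the best asymptotic value of $C$. For $n=1$ it is the root of an explicit equation, and for $n=2$ it equals $\pi/(3\sqrt2\sin\frac{\pi}{2m})$, in both cases for every $m$. For $n\ge3$ we express it through a discrete Poincar\'e constant, for $m=2$ and for all but finitely many of the other pairs $(n,m)$. The best constant in the accompanying interaction estimate is found for all $n$ and $m$. Bubble towers are extremal in each case.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Notations}: We put $Q=2n+2$, $p=\frac{n+2}{n}$ and $r=\frac{p+1}{p}$. Asymptotic statements are proved along arbitrary sequences, and we pass to subsequences without comment. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $n$ and $m$, and are uniform along the sequence. The letters $C,c$ denote absolute positive constants. We write $u^\pm=\max\{\pm u,0\}$.

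\subsection{Motivation}
Struwe \cite{St} showed that a nonnegative function of bounded energy which almost solves the Yamabe equation on $\mathbb R^N$ is close to a sum of bubbles. The optimal rate was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. For several bubbles it is due to Figalli and Glaudo \cite{FG} when $N\le5$ and to Deng, Sun and Wei \cite{DSW} when $N\ge6$; see \cite{CKW} for the fractional equation. Chen, Fan and Liao \cite{CFL} obtained the optimal rates on the Heisenberg group, and a nonlocal version is treated in \cite{CW1}.

Once the rate is known, it is natural to ask for the constant. For the stability inequalities of Bianchi--Egnell \cite{BE} and Loiudice \cite{Lo}, constants of the optimal order in the dimension are given in \cite{DEFFL,CLTW}. For critical points near one bubble, De Nitti and K\"onig \cite{DK} identified the best asymptotic constant, which is a spectral gap; a related one-bubble bound on the Heisenberg group is in \cite{CW2}. For two or more bubbles one must also optimize over all the ways in which the bubbles can separate. We are not aware of an exact constant for this case in the literature, even on $\mathbb R^N$.

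\subsection{Our results}
On $\mathbb H^n=\mathbb C^n\times\mathbb R$ let
$\Delta_{\mathbb H^n}=\sum_j\big[(\partial_{x_j}+2y_j\partial_t)^2+(\partial_{y_j}-2x_j\partial_t)^2\big]$.
Let $\mathscr D^1$ be the completion of $C_0^\infty$ for the norm $(-\int u\Delta_{\mathbb H^n}u)^{1/2}$, and let $\mathscr D^{-1}$ be its dual. The Jerison--Lee bubbles \cite{JL} are the left translates $\mathfrak g_{\lambda,\xi}U$ by $\xi$ of the functions $\lambda^nU(\lambda z,\lambda^2t)$, where
\[
U(z,t)=c_0\big[(1+|z|^2)^2+t^2\big]^{-n/2},\qquad -\Delta_{\mathbb H^n}U=U^p .
\]
They have energy $E=\|U\|_{\mathscr D^1}^2=S^{Q/2}$, where $S$ is the sharp Folland--Stein constant. A family of $m$ bubbles is $\delta$-weakly interacting if
\[
\varepsilon=\max_{i\ne j}\min\Big\{\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i},\frac1{\lambda_i\lambda_j|\xi_i^{-1}\circ\xi_j|^2}\Big\}\le\delta .
\]
Let $\mathscr N_\delta$ be the set of $u\in\mathscr D^1$ at distance less than $\delta$ from the sum of such a family. Put
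\[
D_m(u)=\inf_{\lambda_i,\xi_i}\Big\|u-\sum_{i=1}^m\mathfrak g_{\lambda_i,\xi_i}U\Big\|_{\mathscr D^1},\qquad
\Gamma(u)=\|\Delta_{\mathbb H^n}u+|u|^{p-1}u\|_{\mathscr D^{-1}},
\]
and let $\Theta(t)$ be $t$ if $n=1$, $t|\log t|^{1/2}$ if $n=2$, and $t^{p/2}$ if $n\ge3$.

\begin{theorem}[Chen--Fan--Liao \cite{CFL}]\label{old}
If $\delta$ is small in terms of $n,m$ and $u\in\mathscr N_\delta$, then $D_m(u)\lesssim\Theta(\Gamma(u))$ and $\varepsilon^n\lesssim\Gamma(u)$.
\end{theorem}

The infimum of the constants for which the first estimate holds with some $\delta>0$ is
\[
C_{n,m}=\lim_{\delta\to0}\ \sup_{u\in\mathscr N_\delta}\frac{D_m(u)}{\Theta(\Gamma(u))}.
\]

\begin{definition}
For $m\ge2$ define $K_{n,m}$ as follows.
\begin{itemize}
\item $K_{1,m}$ is the solution $K>\frac52$ of
\begin{equation}\label{K1}
\sum_{j,k\ge0}\frac{(j+k+1)\big(1+(-1)^{j+k}\cos\frac\pi m\big)}{\lambda_{jk}\big(K^2(\lambda_{jk}-3)^2-\lambda_{jk}^2\big)}=0,\qquad \lambda_{jk}=(2j+1)(2k+1).
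\end{equation}
\item $K_{2,m}=\dfrac{\pi}{3\sqrt2\,\sin\frac{\pi}{2m}}$.
\item For $n\ge3$, with $\Phi$ the fundamental solution of $-\Delta_{\mathbb H^n}$,
\begin{gather*}
K_{n,m}=\Big(\frac{pE}{Q}\Big)^{p/4}\big\|(1+\Phi)^p-1-\Phi^p\big\|_{\mathscr D^{-1}}\,\Lambda_{m,p}^{1/2},\\
\Lambda_{m,p}=\max\Big\{\sum_{k=1}^{m-1}|x_k|^p:\ \sum_{k=1}^m(x_k-x_{k-1})^2=1,\ x_0=x_m=0\Big\}.
\end{gather*}
\end{itemize}
\end{definition}

On $(\frac52,\infty)$ the left side of \eqref{K1} decreases strictly from $+\infty$ to $-\frac4{27}(1-\cos\frac\pi m)$, so the solution exists and is unique. Note that $K_{2,2}=\pi/3$, $\Lambda_{2,p}=2^{-p/2}$, and $\Lambda_{m,p}$ has order $m^{1+p/2}$.

Our main result is the following.

\begin{theorem}\label{main}
There is a finite set $\mathscr E\subset\{(n,m):n\ge3,\ m\ge3\}$ with the following property. Let $n\ge1$, $m\ge2$ and $(n,m)\notin\mathscr E$. Then, uniformly for $u\in\mathscr N_\delta$ as $\delta\to0$,
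\begin{equation}\label{maineq}
D_m(u)\le\big(K_{n,m}+o(1)\big)\,\Theta(\Gamma(u)).
\end{equation}
For all $n\ge1$ and $m\ge2$, without exception, the bubbles $U_1,\dots,U_m$ that attain $D_m(u)$ satisfy
\begin{equation}\label{inter}
\max_{i\ne j}\int_{\mathbb H^n}U_i^pU_j\,d\xi\le\bigg(\Big(\frac{pE}{Qm}\Big\lfloor\frac{m^2}4\Big\rfloor\Big)^{1/2}+o(1)\bigg)\Gamma(u).
\end{equation}
\end{theorem}

\begin{remark}
We regard the bubbles as points of complex hyperbolic space, so that $\Gamma(u)$ controls the gradient of their total interaction. In \cite{FG,DSW,CFL} this gradient is bounded below by induction on the scales, with no control of the constant; the real hyperbolic picture is used in \cite{CKM}. We show instead that the leading interactions form a tree of complete graphs, and that a path is the extremal such tree. This is in the spirit of the discrete Wirtinger inequality \cite{FTT} and of Fiedler's theorem that paths minimize algebraic connectivity \cite{Fi}. The linear theory is taken from \cite{CFL}.
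\end{remark}

For nonnegative functions, closeness to bubbles need not be assumed.

\begin{corollary}\label{cor}
Let $m\ge2$ and $(n,m)\notin\mathscr E$. Then \eqref{maineq} holds as $\Gamma(u)\to0$, uniformly for $u\ge0$ with $(m-\frac12)E\le\|u\|_{\mathscr D^1}^2\le(m+\frac12)E$.
\end{corollary}

None of these constants can be lowered.

\begin{theorem}\label{sharp}
For all $n\ge1$ and $m\ge2$ there are nonnegative $u_\delta\in\mathscr N_\delta$ such that
\[
D_m(u_\delta)/\Theta(\Gamma(u_\delta))\to K_{n,m}\qquad\text{as }\delta\to0 .
\]
The constant in \eqref{inter} is also optimal among nonnegative functions. In particular, $C_{n,m}=K_{n,m}$ for $(n,m)\notin\mathscr E$.
\end{theorem}

\begin{remark}
We do not know whether $\mathscr E$ can be taken empty, and we have not computed its size. For the finitely many pairs in $\mathscr E$ we prove that $C_{n,m}\ge K_{n,m}$, and that $C_{n,m}$ equals the finite-dimensional quantity \eqref{formula}.
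\end{remark}

\section{Preliminaries}

\subsection{Bubbles on the CR sphere}
We recall some standard facts; see \cite{FL,JL,Ru}. Let $\mathbb B$ be the unit ball of $\mathbb C^{n+1}$, and let $\mathbb S=\partial\mathbb B$ carry the uniform probability measure. Let $\mathcal C$ be the Cayley transform, with $\mathcal C(0)=e_1$ and $\mathcal C(\infty)=-e_1$. It sends $U^{p+1}d\xi$ to $E\,d\zeta$. For $\tilde u=(u/U)\circ\mathcal C^{-1}$ we have $-\Delta_{\mathbb H^n}u=U^p(\A\tilde u)\circ\mathcal C$, where $\A$ acts on the spherical harmonics $\mathcal H_{jk}$ of bidegree $(j,k)$ by
\[
\lambda_{jk}=(1+2j/n)(1+2k/n).
\]
Let $H$ be the Hilbert space with $\langle v,v'\rangle=\int v\A v'$ and norm $\|\cdot\|$. The norm and inner product of its dual are marked with a star. Then $\|u\|_{\mathscr D^1}=\sqrt E\|\tilde u\|$, the embedding $H\subset L^2$ is compact, and
\begin{equation}\label{sob}
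\|v\|_{L^{p+1}}\le\|v\|,\qquad\|g\|_*\le\|g\|_{L^r}.
\end{equation}
The Green function is positive:
\[
G_\omega=\A^{-1}\delta_\omega=\gamma^{-1}|1-\zeta\cdot\bar\omega|^{-n},\qquad\gamma=\binom n{n/2}\le2^n .
\]

From now on we work on $\mathbb S$ and write $z=\zeta_1$. The law of $z$ is $\frac n\pi(1-|z|^2)^{n-1}dA$ on the unit disc. Passing to $\mathbb S$ divides $D_m$ and $\Gamma$ by $\sqrt E$, and the integral in \eqref{inter} by $E$. The constant in \eqref{maineq} becomes
\[
\tilde K=K_{n,m}\quad(n\le2),\qquad\tilde K=E^{(p-2)/4}K_{n,m}\quad(n\ge3).
\]

The bubbles are now $U_a=(1-|a|^2)^{n/2}|1-\zeta\cdot\bar a|^{-n}$, $a\in\mathbb B$. We equip $\mathbb B$ with the complex hyperbolic distance,
\begin{equation}\label{cosh}
\cosh d(a,a')=\cosh d(0,a)\,\cosh d(0,a')\,|1-a\cdot\bar a'|,\qquad\tanh d(0,a)=|a|.
\end{equation}
An automorphism $g$ of $\mathbb B$ acts isometrically on $H$ and on its dual, by composition and multiplication with the powers $\frac1{p+1}$ and $\frac p{p+1}$ of the Jacobian. This action preserves the equation and sends $U_a$ to $U_{g(a)}$. Since
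\begin{equation}\label{hyp}
\int|1-\zeta\cdot\bar a|^{-2s}={}_2F_1(s,s;n+1;|a|^2),
\end{equation}
we have, with $d=d(a,a')$,
\begin{equation}\label{phi}
\langle U_a,U_{a'}\rangle\sim\gamma\cosh^{-n}d\quad(d\to\infty),\qquad\langle U_a,U_{a'}\rangle\le\cosh^{-n/2}d .
\end{equation}
The second bound follows from ${}_2F_1(\frac n2,\frac n2;n+1;x)\le(1-x)^{-n/4}$, which holds coefficient by coefficient because $(\frac n2+i)^2\le(n+1+i)(\frac n4+i)$.

\subsection{Interactions and their limit}
For bubbles $U_i=U_{a_i}$, $i\in I=\{1,\dots,m\}$, put
\[
\sigma=\sum_iU_i,\quad f=\sigma^p-\sum_iU_i^p,\quad d_{ij}=d(a_i,a_j),\quad q_{ij}=\langle U_i,U_j\rangle=\int U_i^pU_j,\quad q=\max_{i\ne j}q_{ij}.
\]
By \cite[Section 2.2 and Lemma 2.3]{CFL}, $q\approx\varepsilon^n$ and $\|f\|_*\lesssim\Theta(q)$. We always consider sequences with $q\to0$.

For each $i$ fix an automorphism sending $a_i$ to $0$. After applying it we say that we are \emph{in frame $i$}. There $U_i=1$, and the point $a_j$ is called $a_{ij}$. Define the forces
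\[
F_i=\sum_{j\ne i}q_{ij}a_{ij}\in\mathbb C^{n+1},\qquad|F|^2=\sum_i|F_i|^2,
\]
and the limits
\begin{equation}\label{limits}
w_{ij}=\lim\frac{q_{ij}}q,\quad\omega_{ij}=\lim a_{ij}\in\mathbb S,\quad\mu_i=\sum_{j\ne i}w_{ij}\delta_{\omega_{ij}},\quad b_i=\lim\frac{|F_i|}q=\Big|\int\omega\,d\mu_i\Big| .
\end{equation}
In frame $i$ we have $U_j/q_{ij}\to G_{\omega_{ij}}$ in $L^s$ for $s<1+\frac1n$, by \eqref{hyp} and \eqref{phi}.

Let $\F_i$ be the tangent space to the bubbles at $U_i$, and let $\F=\sum\F_i$. In frame $i$, $\F_i$ consists of the functions $Z=\re(\zeta\cdot\bar v)$, and $\|Z\|^2=p|v|^2/Q$. Hence $\A Z=pU_i^{p-1}Z$ and $|Z|\lesssim\|Z\|U_i$ in every frame, and the spaces $\F_i$ are asymptotically orthogonal. Put $\beta=\sqrt{Q/p}$.

\begin{lemma}\label{proj}
We have $\int f^2\sigma^{1-p}=o(q)$, and $f/q\to p\A^{-1}\mu_i$ in $L^1$ in frame $i$. The functional $Z\mapsto\int fZ$ on $\F$ has norm $\beta|F|+o(q)$.
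\end{lemma}

\begin{proof}
Let $\theta=\frac1{2n}$ and $R=\sum_{j\ne l}U_j^{p-\theta}U_l^{1+\theta}$. Then $\int R\lesssim q^{1+\theta}$ by \eqref{hyp}. Where $U_j$ is the largest bubble, $f\lesssim U_j^{p-1}\sum_{l\ne j}U_l$ and $U_j^{p-1}(\sum_{l\ne j}U_l)^2\lesssim R$. This gives $f^2\sigma^{1-p}\lesssim R$. For $j\neq i$ it also gives
\[
U_i\Big|f-pU_i^{p-1}\sum_{l\ne i}U_l\Big|\lesssim R,
\]
and for $j=i$ the same bound follows from Taylor's formula. The first two claims follow. For $Z\in\F_i$ of norm one we obtain $\int fZ=q\int Z\,d\mu_i+o(q)$, and the functional $\int Z\,d\mu_i$ on $\F_i$ has norm $\beta b_i$.
\end{proof}

\subsection{Networks}

\begin{definition}
A \emph{network} on $I$ consists of the following data.
\begin{itemize}
\item Subsets $B\subset I$ with $|B|\ge2$, called blocks, such that joining each block to its elements yields a tree whose nodes are all the indices and all the blocks.
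\item Weights $w_J=w_{ij}\ge0$ on the pairs $J=\{i,j\}$, which vanish unless $J$ lies in a block.
\item Numbers $b_i\ge0$ such that, with $s_{B,i}=\sum_{j\in B\setminus\{i\}}w_{ij}$ and $s_i=\sum_{j\ne i}w_{ij}$,
\begin{equation}\label{load}
2s_{B,i}-s_i\le b_i\qquad\text{whenever }i\in B .
\end{equation}
\end{itemize}
We put $|b|^2=\sum b_i^2$ and $w_B=\sum_{J\subset B}w_J$. We let $t_B$ be the maximum of $\min\{w_{ij},w_{il},w_{jl}\}$ over the triples in $B$, with $t_B=0$ if $|B|=2$.
\end{definition}

\begin{lemma}\label{net}
The limits \eqref{limits} form a network. Any set of indices with pairwise positive weights lies in one block.
\end{lemma}

\begin{proof}
Let $D=\min_{i\ne j}d_{ij}$. Call $i,j$ adjacent if $w_{ij}>0$, that is, if $d_{ij}=D+O(1)$. We may assume that the ordering of the $d_{ij}$ is constant along the sequence. Since $\mathbb B$ is Gromov hyperbolic \cite{BH},
\[
d_{ik}+d_{jl}\le\max\{d_{ij}+d_{kl},\,d_{il}+d_{jk}\}+O(1).
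\]
We show by induction on the length that the vertices of any cycle are pairwise adjacent. In a cycle of length at least four fix a vertex $o$. Let $i$ be the vertex farthest from $o$, and let $j,l$ be its neighbours. Then $d_{io}+d_{jl}\le D+d_{io}+O(1)$, so $j,l$ are adjacent. By induction, the vertices other than $i$ are pairwise adjacent. For any further vertex $k$ we get $d_{ik}+d_{jl}\le2D+O(1)$, so $i,k$ are adjacent.

Take as blocks the bridges and the maximal $2$-connected subgraphs. They are complete graphs, and their incidence graph is a forest. We make it a tree by adding two-element blocks of weight zero. If $i,j,l$ lie in one block, then \eqref{cosh} in frame $i$ gives $|1-a_{ij}\cdot\bar a_{il}|\approx e^{-D}$, so $\omega_{ij}=\omega_{il}$. Thus $B$ contributes a vector of length $s_{B,i}$ to $\int\omega\,d\mu_i$, and \eqref{load} is the triangle inequality.
\end{proof}

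The next two lemmas compare a network with a path. They are proved in the Appendix.

\begin{lemma}\label{wirt}
In every network,
\[
w_{ij}^2\le\frac1m\Big\lfloor\frac{m^2}4\Big\rfloor|b|^2,\qquad\sum_is_i^2\le\cot^2\Big(\frac\pi{2m}\Big)|b|^2 .
\]
\end{lemma}

In particular $|F|\approx q$.

\begin{lemma}\label{lp}
Let $1<p<2$ and $A\ge1$. Suppose that each block of a network carries a number $\nu(B)\ge0$, with $\nu(B)\le w_B^p$ if $|B|=2$. Call a block with $k\ge3$ elements \emph{bad} if
\[
\nu(B)>\sum_{J\subset B}w_J^p+\frac{k-1}{36}\,w_B^p ,
\]
and suppose that $\nu(B)\le At_B^p$ for all bad blocks. If there is no bad block, or if $m\ge m_0(p,A)$, then
$\sum_B\nu(B)\le\Lambda_{m,p}|b|^p$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}\label{outline}
Suppose that $q\to0$ and that another sum of $m$ bubbles differs from $\sigma$ by $o(1)$. In frame $i$ it converges weakly to $1$, so one of its centres stays at bounded distance from $a_i$. By counting, exactly one does, and its distance to $a_i$ then tends to $0$. It follows, as in \cite{BC} and \cite[Section 3.1]{CFL}, that $D_m(u)$ is attained for $u\in\mathscr N_\delta$ with $\delta$ small. As $\delta\to0$, every minimizer $\sigma$ satisfies
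\begin{equation}\label{setting}
u=\sigma+\rho,\qquad\rho\perp\F,\qquad q\to0,\qquad\|\rho\|\to0 .
\end{equation}
Put $h=\A u-|u|^{p-1}u$ and $\Gamma=\|h\|_*$. Then
\begin{equation}\label{eq}
\mathcal L\rho:=\A\rho-p\sigma^{p-1}\rho=h+f+N(\rho),
\end{equation}
where $N(\rho)=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho$ satisfies $\|N(\rho)\|_*=o(\|\rho\|)$. We use two results of \cite{CFL}, valid for small $q$.
\begin{itemize}
\item[(L1)] \cite[Lemma 3.3]{CFL} If $v\perp\F$, then $\|v\|\lesssim\|\mathcal Lv\|_*$.
\item[(L2)] \cite[Lemma 4.1]{CFL} There is $\rho\perp\F$ with $\|\rho\|\lesssim\|f\|_*$ for which $h$ vanishes on $\F^\perp$.
\end{itemize}
The theorem follows from three estimates.

\begin{proposition}\label{red}
Assume \eqref{setting}. Then $\|\rho\|\lesssim\Theta(q)+\Gamma$, and the restriction of $h$ to $\F$ has norm $\beta|F|+o(q+\Gamma)$. In particular $\beta|F|\le(1+o(1))\Gamma$. If $n\ge2$, then
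\begin{equation}\label{rhof}
\|\rho\|=\|f\|_*+o(\Theta(q))+O(\Gamma).
\end{equation}
\end{proposition}

\begin{proposition}\label{one}
If $n=1$ and \eqref{setting} holds, then $\|\rho\|\le(K_{1,m}+o(1))\Gamma$.
\end{proposition}

\begin{proposition}\label{fbound}
There is a finite set $\mathscr E\subset\{n\ge3,\ m\ge3\}$ such that, for $n\ge2$ and $(n,m)\notin\mathscr E$, we have $\|f\|_*\le(\tilde K+o(1))\Theta(\beta|F|)$ as $q\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1$, \eqref{maineq} is Proposition \ref{one}. For $n\ge2$ it follows from Propositions \ref{red} and \ref{fbound}, since $q\lesssim\Gamma=o(\Theta(\Gamma))$. By Lemmas \ref{net} and \ref{wirt} and Proposition \ref{red},
\[
q\le(1+o(1))\big(\lfloor m^2/4\rfloor/m\big)^{1/2}\,\Gamma/\beta .
\]
On $\mathbb H^n$ this is \eqref{inter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Global compactness \cite[Proposition 1.2]{CFL} states that, for each $\delta>0$, such a function lies in $\mathscr N_\delta$ once $\Gamma(u)$ is small enough. Now apply Theorem \ref{main}.
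\end{proof}

\subsection{The reduction to forces}

\begin{proof}[Proof of Proposition \ref{red}]
The first claim follows from (L1) and \eqref{eq}. It gives $\|\rho\|^2=o(q+\Gamma)$. Testing \eqref{eq} with $Z\in\F_i$, $\|Z\|=1$, we get
\[
\int(h+f)Z=-p\int(\sigma^{p-1}-U_i^{p-1})\rho Z-\int N(\rho)Z .
\]
We have $(\sigma^{p-1}-U_i^{p-1})U_i\le f$, $f|\rho|\le f^2\sigma^{1-p}+\sigma^{p-1}\rho^2$ and $|N(\rho)|U_i\lesssim\sigma^{p-1}\rho^2+|\rho|^{p+1}$. By Lemma \ref{proj} the right side is therefore $o(q)+O(\|\rho\|^2)$, and the claim on $h$ follows. The bound for $\beta|F|$ follows because $q\approx|F|$.

Let $n\ge2$, so that $q=o(\Theta(q))$, and put $\phi=\A^{-1}f$. In frame $i$ the function $\phi/\Theta(q)$ is bounded in $H$. It tends weakly to $0$, since $\|f\|_{L^1}\lesssim q$, and hence it tends to $0$ in $L^2$. Therefore
\[
\|\sigma^{p-1}\phi\|_*\lesssim\sum_i\|U_i^{p-1}\phi\|_{L^r}=o(\Theta(q)).
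\]
The projection $\phi'$ of $\phi$ on $\F$ has norm $O(q)$. Now apply (L1) to $v=\rho-\phi+\phi'$, for which $\mathcal Lv=h+N(\rho)+p\sigma^{p-1}\phi+\mathcal L\phi'$. This gives \eqref{rhof}.
\end{proof}

\subsection{The estimate for $n=1$}

\begin{proof}[Proof of Proposition \ref{one}]
Here $p=3$. Put $K=K_{1,m}$. By \eqref{hyp}, $\int U_i^2U_j^2\lesssim q^2|\log q|$ for $i\ne j$. H\"older's inequality then gives $\|U_iU_jU_l\|_{L^{4/3}}\lesssim(q^2|\log q|)^{3/4}=o(q)$ for distinct $i,j,l$.

Let $\pi_i$ be the isometry of $H$ that returns from frame $i$. Then $\pi_i^{-1}\pi_j\to0$ weakly for $i\ne j$. Expanding $f$ and $\sigma^2$ in \eqref{eq}, we obtain for any $\rho$ with $\|\rho\|\to0$
\begin{equation}\label{lin}
\A^{-1}h=\rho-3\sum_i\pi_i\A^{-1}\pi_i^{-1}\rho-q\sum_i\pi_i\phi_i+o(q+\|\rho\|),\qquad\phi_i=3\A^{-2}\mu_i .
\end{equation}

By Proposition \ref{red}, $q+\|\rho\|\lesssim\Gamma$. Let $\tau=\lim q/\Gamma$, let $\rho_i$ be the weak limit of $\pi_i^{-1}\rho/\Gamma$, and write $\rho/\Gamma=\sum\pi_i\rho_i+\rho'$. Since $\A^{-1}$ is compact on $H$,
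\[
\A^{-1}h/\Gamma=\sum_i\pi_i\eta_i+\rho'+o(1),\qquad\eta_i=(1-3\A^{-1})\rho_i-\tau\phi_i .
\]
Both decompositions are asymptotically orthogonal, and $K>1$. Hence
\[
\|\rho\|^2/\Gamma^2-K^2\le\sum_i\big(\|\rho_i\|^2-K^2\|\eta_i\|^2\big)+o(1).
\]
It remains to show that the sum is nonpositive.

On $\mathcal H_{jk}$ the operator $1-3\A^{-1}$ equals $t=1-3/\lambda_{jk}$. If $\lambda_{jk}\ne3$, then $|t|\ge\frac25$, so $K^2t^2>1$ and
\begin{equation}\label{square}
\max_v\big(\|v\|^2-K^2\|tv-y\|^2\big)=\frac{K^2\|y\|^2}{K^2t^2-1}.
\end{equation}
If $\lambda_{jk}=3$, then the component $v$ of $\rho_i$ vanishes because $\rho\perp\F$, and the bracket equals the right side with $t=0$.

The reproducing kernel of $\mathcal H_{jk}$ is $(j+k+1)R_{jk}(\zeta\cdot\bar\omega)$, where $|R_{jk}|\le1$, $R_{jk}(\pm1)=(\pm1)^{j+k}$ and
\begin{equation}\label{gen}
\sum_{j,k}s^jt^kR_{jk}(z)=\frac1{1-sz-t\bar z+st},\qquad0\le s,t<1 .
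\end{equation}
Indeed, the $R_{jk}$ are the diagonal matrix coefficients of the symmetric powers of $g\in SU(2)=\mathbb S$, and \eqref{gen} is the identity $\sum_l\operatorname{tr}\operatorname{Sym}^lM=1/\det(1-M)$ for $M=g\operatorname{diag}(s,t)$. Summing \eqref{square}, we find
\begin{equation}\label{sum1}
\sum_i\big(\|\rho_i\|^2-K^2\|\eta_i\|^2\big)\le9K^2\tau^2\sum_i\iint\sum_{j,k}c_{jk}\re R_{jk}(\omega\cdot\bar\omega')\,d\mu_i\,d\mu_i,
\end{equation}
where
\[
c_{jk}=\frac{j+k+1}{\lambda_{jk}(K^2(\lambda_{jk}-3)^2-\lambda_{jk}^2)}.
\]
Let $\Sigma_0>0$ and $\Sigma_1$ be the sums of the $c_{jk}$ over even and odd $j+k$, respectively. We claim that
\begin{equation}\label{kernel}
\sum_{j,k}c_{jk}\re R_{jk}(z)\le\Sigma_0+\Sigma_1x,\qquad x=\re z,\quad|z|\le1,
\end{equation}
with equality at $z=\pm1$.

Put $P_{jk}=\frac{1+x}2+(-1)^{j+k}\frac{1-x}2-\re R_{jk}(z)$. This vanishes for $j+k\le1$, and \eqref{kernel} says that $\sum c_{jk}P_{jk}\ge0$. The real part of \eqref{gen} is at most $(1+st-(s+t)x)^{-1}$. This bound is convex in $x$ and exact at $z=\pm1$, so $\sum s^jt^kP_{jk}\ge0$. For $j+k\ge2$ we have $\lambda_{jk}\ge5>\frac{3K}{K\pm1}$ and
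\[
c_{jk}=\frac{(2j+1)+(2k+1)}{2(K^2-1)\lambda_{jk}^3}\prod_\pm\Big(1-\frac{3K}{(K\pm1)\lambda_{jk}}\Big)^{-1}.
\]
This is a series with positive coefficients in the terms $(2j+1)^{-a}(2k+1)^{-a'}$, $a,a'\ge2$. Each such term has the form $\iint s^jt^k\,d\vartheta(s,t)$ with a positive measure $\vartheta$ on $(0,1)^2$. All the sums converge absolutely, and \eqref{kernel} follows.

By \eqref{kernel} and Lemma \ref{wirt}, the right side of \eqref{sum1} is at most
\[
9K^2\tau^2\Big(\Sigma_0\sum_is_i^2+\Sigma_1|b|^2\Big)\le9K^2\tau^2\Big(\Sigma_0\cot^2\frac\pi{2m}+\Sigma_1\Big)|b|^2 .
\]
The last bracket vanishes by \eqref{K1}.
\end{proof}

\subsection{The estimate for $n=2$}

\begin{proof}[Proof of Proposition \ref{fbound} for $n=2$]
Here $p=\gamma=2$, $\beta^2=3$, and $f=2\sum_{i\ne j}g_{ij}$ with $g_{ij}=U_iU_j\one_{\{U_i>U_j\}}$.

\emph{Step 1: the norm of $g_{ij}$.} On functions of $z$ we have $\A\psi=-\partial\bar\partial((1-|z|^2)\psi)$. Indeed, the right side is symmetric for the law of $z$ and maps $z^j\bar z^k$ to $\lambda_{jk}z^j\bar z^k-jk\,z^{j-1}\bar z^{k-1}$. So it has the zonal harmonics as eigenfunctions, with eigenvalues $\lambda_{jk}$. For $\Psi=(1-|z|^2)\psi$ it follows that $\|\psi\|^2=\frac1{2\pi}\int|\nabla\Psi|^2dA$ and $\int g\psi=\frac2\pi\int g\Psi\,dA$. Thus, for $g=g(z)$,
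\[
\|g\|_*^2=\frac8\pi\|g\,dA\|_{H^{-1}}^2 ,
\]
where the norm on the right is dual to the Dirichlet norm on $H_0^1$ of the disc. It is conformally invariant.

In frame $i$, rotate so that $a_{ij}=te_1$ with $t>0$, and put $\epsilon^2=1-t^2=\cosh^{-2}d_{ij}$. Then $g_{ij}=\epsilon^2|1-tz|^{-2}\one_{\{|1-tz|>\epsilon\}}$. In the strip coordinates $z=\tanh\frac{s+\mathrm i\theta}2$, $|\theta|<\frac\pi2$, the measure $\epsilon^{-2}g_{ij}\,dA$ has density
\[
\frac1{|1+e^{-s-\mathrm i\theta}|^2}\,\frac{|1-z|^2}{|1-tz|^2}\,\one_{\{|1-tz|>\epsilon\}} .
\]
The second factor is $1+O(\epsilon)$ on the support. Since $|1-z|=2/|1+e^{s+\mathrm i\theta}|$, the support is given by $s<d_{ij}+O(1)$. So the density differs from $\one_{\{0<s<d_{ij}\}}$ by $O(1)$ in $L^2$, and hence in $H^{-1}$ of the strip.

The solution of $-\Psi''=1$, $\Psi(\pm\frac\pi2)=0$ has integral $\pi^3/12$, so $\|\one_{\{0<s<d\}}\|_{H^{-1}}^2\sim\pi^3d/12$ as $d\to\infty$. As $\epsilon^2\sim q_{ij}/2$ and $d_{ij}\sim\frac12|\log q_{ij}|$, we obtain
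\begin{equation}\label{gnorm}
\|g_{ij}\|_*^2=\Big(\frac{\pi^2}{12}w_{ij}^2+o(1)\Big)\Theta(q)^2 .
\end{equation}

\emph{Step 2: cross terms.} Let $w_{ij},w_{i'j'}>0$, and suppose that $i\ne i'$ or $\omega_{ij}\ne\omega_{i'j'}$. For integers $0\le l\le d_{ij}/2$, let $c_l$ be the point at distance $l$ from $a_i$ on the geodesic to $a_j$. In frame $i$ we have $U_{c_l}^2\approx|1-z|^{-2}$ where $|1-z|\approx e^{-2l}$. Hence $g_{ij}\lesssim q\sum_lU_{c_l}^2$. Define $c'_{l'}$ in the same way for $g_{i'j'}$. By the positivity of the Green function and \eqref{phi},
\[
0\le\langle g_{ij},g_{i'j'}\rangle_*\lesssim q^2\sum_{l,l'}e^{-2d(c_l,c'_{l'})}.
\]
If $i\ne i'$, then $d(c_l,c'_{l'})\ge D-l-l'$ and $l,l'\le D/2+O(1)$, where $D$ is the least distance between two centres. If $i=i'$, then $d(c_l,c'_{l'})\ge l+l'-O(1)$ by \eqref{cosh}. In both cases the inner product is $O(q^2)=o(\Theta(q)^2)$.

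\emph{Step 3.} Applying the Cauchy--Schwarz inequality and \eqref{gnorm} to the remaining terms, we get
\begin{equation}\label{two}
\begin{aligned}
\limsup\frac{\|f\|_*^2}{\Theta(q)^2}&\le\frac{\pi^2}3\sum_i\sum_\omega\mu_i(\{\omega\})^2\le\frac{\pi^2}3\sum_i\iint\frac{1+\re(\omega\cdot\bar\omega')}2\,d\mu_i\,d\mu_i\\
&=\frac{\pi^2}6\Big(\sum_is_i^2+|b|^2\Big)\le\frac{\pi^2|b|^2}{6\sin^2\frac\pi{2m}}=K_{2,m}^2\beta^2|b|^2 .
\end{aligned}
\end{equation}
The last inequality is Lemma \ref{wirt}. Since $\Theta(\beta|F|)\sim\beta|b|\Theta(q)$, the proof is complete.
\end{proof}

\subsection{The estimate for $n\ge3$}
Now $1<p\le\frac53$. For $B\subset I$ put $\sigma_B=\sum_{i\in B}U_i$ and $f_B=\sigma_B^p-\sum_{i\in B}U_i^p$. Since $x^{p-1}\ge x$ on $[0,1]$,
\begin{equation}\label{fB}
f_B\le\sigma_B^{p-2}\sum_{i,j\in B,\ i\ne j}U_iU_j .
\end{equation}
Let $X_i\in\{0,1\}$ be independent with $\mathbb P(X_i=1)=1-e^{-tU_i}$, and let $X_B=\sum_{i\in B}X_i$. The formula $x^p=c_p\int_0^\infty(e^{-tx}-1+tx)t^{-1-p}dt$ gives $f_B=c_p\int_0^\infty\mathbb E(X_B-1)^+\,t^{-1-p}dt$. Comparing the integrands yields
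\begin{equation}\label{subadd}
f_B\le\sum_{B'\in\mathcal B}f_{B'}\quad\text{if each pair in $B$ lies in a member of }\mathcal B,\qquad f\ge\sum_{k=1}^{m-1}f_{\{k,k+1\}} .
\end{equation}
For the family of all pairs, compare \cite[Lemma A.6]{DSW}.

Define the neck profile
\[
\mathsf f=\big(|1-z|^{-n}+|1+z|^{-n}\big)^p-|1-z|^{-np}-|1+z|^{-np}.
\]
It is even in $z$. As in \eqref{fB},
\begin{equation}\label{neck}
\mathsf f\le2|1-z|^{-2}|1+z|^{-n}\qquad\text{for }\re z\ge0,
\end{equation}
so $\mathsf f\in L^r$ because $2r<n+1$. For a pair $J$, move its two centres to $\pm te_1$, so that their midpoint is $0$. Then $q_J\sim\gamma2^{-n}(1-t^2)^n$, and dominated convergence gives
\begin{equation}\label{pair}
f_J=(2^nq_J/\gamma)^{p/2}(\mathsf f+o(1))\ \text{ in }L^r,\qquad\|f_J\|_*^2\sim\kappa q_J^p,\qquad\kappa=(2^n/\gamma)^p\|\mathsf f\|_*^2 .
\end{equation}

The functions $1$ and $\Phi$ on $\mathbb H^n$ correspond to $2^nU(0)^{-1}|1+z|^{-n}$ and $U(0)(E\gamma)^{-1}|1-z|^{-n}$. A dilation multiplies them by reciprocal factors, so we can make both coefficients equal to $(2^n/(E\gamma))^{1/2}$. Hence $\|(1+\Phi)^p-1-\Phi^p\|_{\mathscr D^{-1}}^2=E^{1-p}\kappa$, and
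\begin{equation}\label{Ktilde}
\tilde K^2=\kappa\beta^{-p}\Lambda_{m,p}.
\end{equation}

For a block $B$ and distinct pairs $J,J'$ put
\[
\nu(B)=\lim\frac{\|f_B\|_*^2}{\kappa q^p},\qquad\chi_{JJ'}=\lim\frac{\langle f_J,f_{J'}\rangle_*}{\|f_J\|_*\|f_{J'}\|_*}\in[0,1].
\]
Let $\ell=\ell_{JJ'}\in[0,\infty]$ be the limit of the distance between the midpoints of $J$ and $J'$.

\begin{lemma}\label{necks}
The following hold, with $C$ absolute.
\begin{enumerate}
\item[(i)] $\chi_{JJ'}\le\chi_n(\ell)$, where the function $\chi_n$ depends only on $n$ and tends to $\chi_n(\infty)=0$. For $n\ge4$ we have $\chi_n(\ell)\le Cn^4\big(\cosh^{-n/2}\ell+(2/3)^n\big)$.
\item[(ii)] Let $w=\min\{w_J,w_{J'}\}>0$. Then $w_{ik}\ge e^{-n\ell}w$ for all distinct $i,k\in J\cup J'$. If $J,J'\subset B$, then $e^\ell\ge\sqrt2\,(w/w_B)^{1/n}$.
\item[(iii)] $\nu(B)\le Cn^4w_B^p$, whatever the size of $B$.
\end{enumerate}
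\end{lemma}

\begin{proof}
The set $\{|z|\le1/n\}$ has measure at least $c/n$, and there $\mathsf f\ge(2^p-2)e^{-p}\ge c/n$. Testing with the constant $1$ gives
\begin{equation}\label{kappa}
\sqrt\kappa\ge\|\mathsf f\|_*\ge cn^{-2}.
\end{equation}

(i) Split $\mathsf f$ into its parts on $\{\mathsf f\le M\}$ and $\{\mathsf f>M\}$. The constant $1$ is the $p$-th power of the bubble centred at the midpoint. By \eqref{pair}, \eqref{phi} and the positivity of the Green function, we may therefore take
\[
\chi_n(\ell)=\inf_{M>0}\Big\{\frac{M^2\cosh^{-n/2}\ell}{\|\mathsf f\|_*^2}+\frac{2\|\mathsf f\one_{\{\mathsf f>M\}}\|_{L^r}}{\|\mathsf f\|_*}\Big\}.
\]
This tends to $0$ as $\ell\to\infty$. For the quantitative bound choose $M=8$. By \eqref{neck}, $\mathsf f>8$ forces $\pm\re z>\frac12$, and there $\mathsf f\le2(2/3)^n|1\mp z|^{-2}$. By \eqref{hyp} the $L^2$ norm of $|1-z|^{-2}$ is bounded for $n\ge4$. Now use \eqref{kappa}.

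(ii) Assume $\ell<\infty$, and recall that $q_{ik}\sim\gamma2^ne^{-nd_{ik}}$. For $i\in J$ and $k\in J'$ we have $d_{ik}\le\frac12d_J+\ell+\frac12d_{J'}+o(1)$, which gives the first claim. Next let $J=\{i,j\}$ have centres $\pm te_1$, and let $k\in J'\setminus J$. One of the two numbers $|1\pm te_1\cdot\bar a_k|$ is at most $\sqrt2$. By \eqref{cosh},
\[
\min\{\cosh d_{ik},\cosh d_{jk}\}\le\sqrt2\,\cosh(\tfrac12d_J)\cosh(\ell+\tfrac12d_{J'}+o(1)).
\]
Hence $w_B\ge\max\{w_{ik},w_{jk}\}\ge(\sqrt2e^{-\ell})^nw$.

(iii) Let $V,W$ be smooth with $\A V,\A W\ge0$, and let $Y=\min\{V,W\}$. Since $\A$ is local, $\langle V-Y,W-Y\rangle=0$. Thus
\[
\|Y\|^2=\langle V,Y\rangle+\langle W,Y\rangle-\langle V,W\rangle\le\langle V,W\rangle .
\]
Write $\sigma_B=V+V'$ by assigning each bubble to one of the two sums independently with probability $\frac12$. By \eqref{fB}, $f_B\le4\mathbb E(\sigma_B^{p-2}VV')$. For $j\ge0$, on the set $\{2^jV'\le V<2^{j+1}V'\}$ we have
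\[
\sigma_B^{p-2}VV'\le2^{1-j}\min\{V,2^jV'\}^p .
\]
By \eqref{sob} and the bound for $Y$, the right side has $L^r$ norm at most $2^{1-j}(2^j\langle V,V'\rangle)^{p/2}$. We sum over $j$, using $p/2\le\frac56$, and do the same with $V,V'$ exchanged. This gives $\|f_B\|_*\le C(\sum_{J\subset B}q_J)^{p/2}$, and \eqref{kappa} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fbound} for $n\ge3$]
If $w_J=0$, then $\|f_J\|_*^2=o(q^p)$. Two pairs of positive weight in different blocks have $\ell=\infty$, by Lemmas \ref{necks}(ii) and \ref{net}, and so $\chi_{JJ'}=0$. With \eqref{subadd} and \eqref{pair} we deduce
\[
\limsup\frac{\|f\|_*^2}{\kappa q^p}\le\sum_B\nu(B),\qquad
\nu(B)\le\sum_{J\subset B}w_J^p+\sum_{J,J'\subset B,\ J\ne J'}\chi_{JJ'}(w_Jw_{J'})^{p/2}.
\]

Let $B$ be bad in the sense of Lemma \ref{lp}. By Lemma \ref{necks}(iii), $|B|\le Cn^4$. The last sum exceeds $w_B^p/18$ and has at most $Cn^{16}$ terms. So there are distinct $J,J'\subset B$ with
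\begin{equation}\label{bad}
\chi_n(\ell_{JJ'})\ge cn^{-16},\qquad\min\{w_J,w_{J'}\}\ge cn^{-32}w_B .
\end{equation}
For large $n$, the second bound and Lemma \ref{necks}(ii) give $e^\ell\ge1.3$. The first bound then contradicts Lemma \ref{necks}(i). Hence there is an absolute $n_0$ such that no block is bad when $n\ge n_0$. There is also no bad block when $m=2$.

For $3\le n<n_0$, \eqref{bad} bounds $\ell_{JJ'}$ in terms of $n$. By Lemma \ref{necks}(ii), $t_B/w_B$ is bounded below in terms of $n$. By Lemma \ref{necks}(iii), $\nu(B)\le A(n)t_B^p$ with $A(n)$ independent of $m$.

Lemma \ref{lp} therefore applies outside the finite set
\[
\mathscr E=\{(n,m):\ 3\le n<n_0,\ 3\le m<m_0(p,A(n))\}.
\]
It gives $\|f\|_*^2\le(\kappa\Lambda_{m,p}+o(1))|F|^p$, which is the claim by \eqref{Ktilde}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{lemma}\label{dist}
Suppose that $q\to0$, $\|\rho\|\to0$, and the projection of $\rho$ on $\F$ is $o(\|\rho\|)$. Then $D_m(\sigma+\rho)=(1+o(1))\|\rho\|$.
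\end{lemma}

\begin{proof}
Let $\sigma'$ attain $D_m(\sigma+\rho)$. Then $\|\sigma'-\sigma\|\le2\|\rho\|$. By Section \ref{outline}, the centres of $\sigma'$ lie within $o(1)$ of those of $\sigma$. Hence $\sigma'-\sigma=Z+o(\|Z\|)$ with $Z\in\F$ and $\|Z\|\lesssim\|\rho\|$. It follows that
$\|\rho\|\ge D_m(\sigma+\rho)\ge\|\rho-Z\|-o(\|\rho\|)\ge(1-o(1))\|\rho\|$.
\end{proof}

\begin{lemma}\label{correct}
For any sequence of configurations with $q\to0$ there are $v\ge0$ with $\|v-\sigma\|\to0$ and $\Gamma(v)=(1+o(1))\beta|F|$. If $n\ge2$, then also $D_m(v)=\|f\|_*+o(\Theta(q))$.
\end{lemma}

\begin{proof}
Take $\rho$ from (L2) and $u=\sigma+\rho$. By Proposition \ref{red} and Lemma \ref{dist}, $u$ has all the required properties except the sign. Since $\A^{-1}h\in\F$, we have $|h|\lesssim q\sigma^p$. On $\{u<0\}$ both $\sigma$ and $u^-$ are at most $|\rho|$. Testing $h$ with $u^-$ gives
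\[
\|u^-\|^2\lesssim\|\rho\|^{p-1}\|u^-\|^2+q\|\rho\|^p\|u^-\| ,
\]
so $\|u^-\|=o(q)$. Passing to $v=u^+$ therefore changes $\Gamma$ and $D_m$ by $o(q)$.
\end{proof}

Lemma \ref{correct} and Proposition \ref{red} show that, for all $n\ge3$ and $m\ge2$,
\begin{equation}\label{formula}
C_{n,m}=E^{(2-p)/4}\limsup_{(a_1,\dots,a_m)\in\mathbb B^m,\ q\to0}\ \frac{\|f\|_*}{(\beta|F|)^{p/2}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $x_1,\dots,x_{m-1}>0$ have maximum $1$, and let $x_0=x_m=0$. Place $a_1,\dots,a_m$ in order on the diameter $(-1,1)e_1$, with $q_{k,k+1}=qx_k$, and let $q\to0$. On $\mathbb H^n$ this is a tower of concentric bubbles. The other interactions are $O(q^2)$. In suitable frames,
\[
\mu_k=x_k\delta_{e_1}+x_{k-1}\delta_{-e_1},\qquad s_k=x_k+x_{k-1},\qquad b_k=|x_k-x_{k-1}| .
\]

For $n\ge3$, \eqref{subadd} and \eqref{pair} give $\|f\|_*^2\ge(1+o(1))\kappa q^p\sum x_k^p$. Choose $x$ with $\sum x_k^p/|b|^p$ arbitrarily close to $\Lambda_{m,p}$, and use Lemma \ref{correct} and \eqref{Ktilde}.

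For $n\le2$ take $x_k$ proportional to $\sin\frac{k\pi}m$, so that $\sum s_k^2=\cot^2(\frac\pi{2m})|b|^2$. If $n=2$, every inequality in \eqref{two} is then an equality, and Lemma \ref{correct} applies.

If $n=1$, let $\tau=1$. Let $\rho_i$ have the maximizing components in \eqref{square}, and no component with $\lambda_{jk}=3$. Since \eqref{kernel} is an equality at $\pm1$, we have $\sum\|\rho_i\|^2=K_{1,m}^2\sum\|\eta_i\|^2>0$. Truncate the $\rho_i$ to harmonics of bounded degree, which changes the ratio of the two sums arbitrarily little, and put $\rho=q\sum\pi_i\rho_i$. Then $|\rho|\lesssim q\sigma$, so $u=\sigma+\rho>0$. By \eqref{lin} and Lemma \ref{dist},
\[
\Gamma(u)^2\sim q^2\sum\|\eta_i\|^2,\qquad D_m(u)^2\sim q^2\sum\|\rho_i\|^2 .
\]
A diagonal argument now gives the functions $u_\delta$ in all dimensions.

Finally, let $L=\lfloor m/2\rfloor$ and $x_k=\min\{\frac kL,\frac{m-k}{m-L}\}$. Then $|b|^2=m/\lfloor m^2/4\rfloor$. Take $v$ from Lemma \ref{correct}. The bubbles that attain $D_m(v)$ have centres within $o(1)$ of the $a_k$, so their largest interaction is $(1+o(1))q$. Hence \eqref{inter} is asymptotically an equality.
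\end{proof}

\section{Appendix}

We prove Lemmas \ref{wirt} and \ref{lp}. Root the tree of the network at a node $o$, which may be an index or a block. For an index $i\ne o$ with parent block $B$, put $y_i=s_{B,i}$. Let $S_i$ consist of $i$ and the indices descending from it, and write $b(S)=\sum_{i\in S}b_i$.

By \eqref{load}, $b_i\ge y_i-\sum_Bs_{B,i}$, where $B$ runs over the child blocks of $i$. For each such block,
\[
\sum_{j\in B\setminus\{i\}}y_j=s_{B,i}+2\sum_{J\subset B\setminus\{i\}}w_J\ge s_{B,i}+2t_B .
\]
Summing over $S_i$ gives
\begin{equation}\label{flux}
b(S_i)\ge y_i+2\sum_{B\subset S_i}t_B .
\end{equation}

Unless stated otherwise, $o$ is a centroid of the tree: each component of its complement contains at most $m/2$ indices. We call these sets of indices \emph{legs}. If $o$ is an index and some leg has exactly $m/2$ elements, we move $o$ to the adjacent block in that component, which is again a centroid. So if $o$ is an index, all legs have at most $\frac{m-1}2$ elements.

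In a given leg, number the indices $1,\dots,L$ so that each $S_k$ is an interval ending at $k$. Put $x_0=0$ and $x_k=b_1+\dots+b_k$. Applying \eqref{flux} to $k$, and to the indices directly below $k$, gives
\begin{equation}\label{leg}
y_k\le x_k,\qquad s_k-y_k\le x_{k-1}.
\end{equation}
If $o$ is an index, we get in the same way $s_o\le\sum_{\rm legs}x_L$.

\begin{proof}[Proof of Lemma \ref{wirt}]
For the first bound, root the tree at a block containing $i$ and $j$. Then $S_i$ and $S_j$ are disjoint, and $b(S_i),b(S_j)\ge w_{ij}$. Hence
\[
|b|^2\ge w_{ij}^2\big(|S_i|^{-1}+|S_j|^{-1}\big)\ge w_{ij}^2\,m/\lfloor m^2/4\rfloor .
\]

For the second bound let $\varphi=\pi/m$, $T=\cot\frac\varphi2$ and $v_k=\sin k\varphi$. In a leg, \eqref{leg} gives
\[
s_k^2-T^2b_k^2\le(x_k+x_{k-1})^2-T^2(x_k-x_{k-1})^2=\frac{2x_kx_{k-1}-(x_k^2+x_{k-1}^2)\cos\varphi}{\sin^2(\varphi/2)} .
\]
For $k\ge2$ use $2x_kx_{k-1}\le\frac{v_{k-1}}{v_k}x_k^2+\frac{v_k}{v_{k-1}}x_{k-1}^2$. Since $v_{k-1}+v_{k+1}=2v_k\cos\varphi$, the sum telescopes:
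\[
\sum_{k=1}^L(s_k^2-T^2b_k^2)\le-2T\cot(L\varphi)\,x_L^2\le0 .
\]
This finishes the proof if $o$ is a block. If $o$ is an index, then $\sum_{\rm legs}L=m-1$ and each $L\le\frac{m-1}2$. By convexity, $\sum_{\rm legs}\tan(L\varphi)\le2\tan\frac{(m-1)\varphi}2=2T$. The Cauchy--Schwarz inequality then gives $s_o^2\le2T\sum_{\rm legs}\cot(L\varphi)x_L^2$, and we add the estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lp}]
\emph{Step 1: removing the blocks that are not bad.} Let $B$ have $k\ge3$ elements and not be bad. Order its elements at random. Let $c_l$ be the total weight between the first $l$ elements and the other elements of $B$, so that $c_0=c_k=0$. On average a pair is separated by $\frac{k+1}3$ of these cuts. By the superadditivity and the convexity of $x^p$, respectively,
\[
\mathbb E\sum_lc_l^p\ge\frac43\sum_{J\subset B}w_J^p,\qquad\mathbb E\sum_lc_l^p\ge(k-1)\Big(\frac{w_B}3\Big)^p\ge\frac{k-1}9w_B^p .
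\]
Averaging these with weights $\frac34$ and $\frac14$, we find an order with $\sum c_l^p\ge\nu(B)$.

Replace $B$ by the path in this order, with weights $c_l$ and numbers $\nu=c_l^p$. The $l$-th element $i$ satisfies $|c_l-c_{l-1}|\le s_{B,i}\le c_l+c_{l-1}$, so \eqref{load} still holds with the same $b$. We may therefore assume that every block is either a pair or a \emph{large} block, with at least three elements and $\nu(B)\le At_B^p$. If there was no bad block, only pairs remain.

\emph{Step 2: reduction to one leg.} Let
\[
M=\max_{x_0=x_m=0}\Big(\sum_{k=1}^{m-1}|x_k|^p-\sum_{k=1}^m(x_k-x_{k-1})^2\Big)=\max_{s\ge0}\big(\Lambda_{m,p}s^p-s^2\big).
\]
Testing with a tent function gives $M\ge c(p)\,m^{1+2p/(2-p)}$. The hypotheses are invariant under $(w,b,\nu)\mapsto(sw,sb,s^p\nu)$. So it suffices to prove $\sum\nu(B)-|b|^2\le M$.

For $B\ne o$, charge $\nu(B)$ to the leg containing the children of $B$. Give each leg a parameter $\tau$ as follows.
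\begin{itemize}
\item If $o$ is an index, all legs have $\tau=1$.
\item If $o$ is a pair, both legs have $\tau=\frac12$, and each is charged $\frac12\nu(o)\le\frac12x_L^p$.
\item If $o$ is large, a triple attaining $t_o$ meets three legs. One of them has $L\le m/3$; we call it special. It has $\tau=1$ and is charged $\nu(o)\le Ax_L^p$. All other legs have $\tau=0$.
\end{itemize}
The numbers $\alpha=\frac{L-1+\tau}{m-1}$ lie in $[0,\frac12]$, and their sum is at most $1$. Fix a leg, let $\mathcal N$ be its total charge, and put $\bar b^2=\sum_{k\le L}b_k^2$. It suffices to prove
\begin{equation}\label{goal}
\mathcal N-\bar b^2\le\alpha M .
\end{equation}

Let $V=\sum_{k<L}x_k^p+\tau x_L^p-\bar b^2$. Extend $x$ by $x_k=x_L$ for $L\le k\le m-L$ and by $x_{m-k}=x_k$. This shows that $M\ge2V+(m-1)(1-2\alpha)x_L^p$. Since $x_0\le\dots\le x_L$, we also have $(m-1)\alpha x_L^p\ge V+\bar b^2$. Together these give
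\begin{equation}\label{V}
V+(1-2\alpha)\bar b^2\le\alpha M .
\end{equation}
If all blocks are pairs, then $\mathcal N-\bar b^2\le V$ by \eqref{leg}, and \eqref{goal} follows for every $m$.

\emph{Step 3: large blocks.} Let $m\ge9$. Put $L'=L$ if $o$ is an index, and $L'=L-1$ otherwise. For each large block $B\ne o$ charged to the leg, choose two children $i_B<j_B$ of $B$ in a triple attaining $t_B$. Then $j_B\le L'$ and $y_{i_B},y_{j_B}\ge t_B$.

The interval $[1,k]$ is a disjoint union of sets $S_l$, one of which is $S_k$. If $i_B<k$, then either $B$ lies in one of these sets, or $S_{i_B}$ is one of them. So \eqref{flux} gives $x_k\ge y_k+\sum_{i_B<k}t_B$. As $y_k^p\le x_k^{p-1}y_k$, we obtain
\begin{equation}\label{gain}
\sum_{k\le L'}y_k^p+\sum_Bt_B\sum_{i_B<k\le L'}x_k^{p-1}\le\sum_{k\le L'}x_k^p .
\end{equation}

Put $A_1=A^{\frac12+\frac1{p-1}}$, and suppose first that
\begin{equation}\label{cases}
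x_L\ge(1+A_1)\bar b\qquad\text{and}\qquad4Ax_L^p\le\bar b^2 .
\end{equation}
We claim that each inner sum in \eqref{gain} is at least $At_B^{p-1}$. This is clear if it has at least $A$ terms, since $x_k\ge t_B$ in each of them. Otherwise $S_{j_B}\subset(i_B,L']$ has fewer than $A$ elements, so $t_B\le\sqrt A\,\bar b$. In that case $x_{L'}\ge A_1\bar b\ge A^{1/(p-1)}t_B$, and the last term alone suffices.

Hence $\mathcal N-\bar b^2\le V$, with an extra term $Ax_L^p\le\frac14\bar b^2$ on the right for the special leg. That leg has $1-2\alpha\ge\frac14$. So \eqref{goal} follows from \eqref{V}.

Suppose now that \eqref{cases} fails. We always have $\mathcal N\le ALx_L^p$ and $x_L^2\le L\bar b^2$. If the first condition fails, then $\mathcal N-\bar b^2\le ALx_L^p-(1+A_1)^{-2}x_L^2$. If the second fails, then $x_L^{2-p}\le4AL$. In both cases
\[
\mathcal N-\bar b^2\le C(p,A)L^{\frac2{2-p}}\le C(p,A)\,L\,m^{\frac p{2-p}} .
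\]
If $\alpha=0$, then $\mathcal N=0$ and \eqref{goal} is trivial. Otherwise $\alpha\ge\frac L{2m}$, so $\alpha M\ge\frac12c(p)\,L\,m^{2p/(2-p)}$. Thus \eqref{goal} holds once $m\ge m_0(p,A)$.
\end{proof}

\end{document}
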